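\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Gaussian approximation for the sup-norm of high-dimensional U-statistics without coordinatewise non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
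This paper determines the accuracy of the Gaussian approximation for maxima of high-dimensional U-statistics of order two when the variances of the H\'ajek projection have no lower bound. For a kernel with $d$ entries bounded by $B$, the Kolmogorov distance is at most an absolute constant times the concentration function of the Gaussian maximum at the scale $B\log(nd)/\sqrt n$. Nothing else is assumed. We find the corresponding scales for sub-exponential kernels and kernels with polynomial moments. For bounded kernels the bound is attained at every given law of the Gaussian maximum, after a polynomial enlargement of the dimension, and $\log(nd)$ cannot be replaced by $\log d$. For the sup-norm, one non-degenerate entry gives the rate $n^{-1/2}\log d\,\log(nd)$, and the approximation is uniformly valid in this class exactly when $\log d=o(n^{1/4})$.
\end{abstract}

\section{Introduction}

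Let $X_1,\dots,X_n$, $n\ge3$, be independent and identically distributed (iid), and let $h=(h_1,\dots,h_d)$ be a measurable symmetric kernel of two arguments. A $p\times p$ matrix-valued kernel is the case $d=p^2$. We study the largest entry and the sup-norm of
\[
T=\frac{\sqrt n}{2}(U-\E U),\qquad U=\binom n2^{-1}\sum_{i<i'}h(X_i,X_{i'}),
\]
when $d$ may be far larger than $n$. Chen \cite{chen16} compared $T$ with a centered Gaussian vector $Z$ having the covariance of the H\'ajek projection. For kernels with sub-exponential norm $B$, he bounded the Kolmogorov distance between the two maxima by $Cn^{-a/8}$ when $B^2\log^7(nd)\le Cn^{1-a}$. His theorem requires every entry of the projection to have variance bounded away from zero. This is restrictive in both of his leading examples.

\begin{exmp}\label{ex:cov}
The sample covariance matrix has kernel $h(x,x')=(x-x')(x-x')^\top/2$. One variable of small variance, such as a rare binary feature, makes a whole row nearly degenerate.
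\end{exmp}

\begin{exmp}\label{ex:kendall}
Kendall's tau matrix has kernel $h_{mk}(x,x')=2\cdot\one\{(x_m-x_m')(x_k-x_k')>0\}$. For continuous data its diagonal is degenerate. An off-diagonal entry is nearly degenerate when the two variables are almost monotonically related.
\end{exmp}

Standardizing the entries does not remove the difficulty. It changes the statistic, and it divides both the kernel and the nonlinear remainder by a small number.

The rate has since been improved, with the variance condition kept. For U-statistics the exponent $1/8$ became $1/6$ in \cite{chen18} and $1/4$ in \cite{IK}. For sums of independent vectors, the exponents $1/8$ of \cite{cck13} and $1/4$ of \cite{cckk22} became $1/3$ in \cite{GZ} and, up to logarithms, $1/2$ in \cite{LM,cckk26}. The sharpest result is due to He and Cheng \cite{HC}; see also the revised version of \cite{cckk26}. If the summands are bounded by $\delta$ and the sum has unit variances, the error over rectangles is at most $C\delta\,\E\|Z\|\log(ed)$.

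Less is known when some variances are small. Weaker lower bounds on them are used in \cite{DZ}, and polynomially decaying variances in \cite{LLM}. Sturma, Drton and Leung \cite{SDL} handle mixed degeneracy by passing to incomplete U-statistics. Vijaykumar \cite{V} bounds the density of Gaussian maxima without reference to the smallest variance, and deduces limit theorems from earlier couplings that do not reach the scale $n^{-1/2}$. Zaitsev's inequalities \cite{Zai} need no variance condition, but depend polynomially on $d$.

We ask: \emph{what governs the approximation error when nothing is assumed about the covariance?} Our first contribution, in Section \ref{sec:ga}, is that the error is controlled by the largest probability that the Gaussian maximum gives to an interval of length $B\log(nd)/\sqrt n$. This statement is new for sums as well. Our second contribution, in Section \ref{sec:opt}, is a matching lower bound at every law of the Gaussian maximum. Section \ref{sec:app} returns to the two examples.

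The proof uses the implicit entropy correction of He and Cheng \cite{HC} and a variant of the logistic smoothing of \cite{cckk26}. The main new ingredient is a dilation inequality, Lemma \ref{lem:dil}. It rests on log-concavity and replaces the estimates on faces and angles in which those papers use unit variances.

\medskip
\noindent\textbf{Notations and definitions.} We write $\|\cdot\|$ for the sup-norm, $|\cdot|_1$ for the $\ell^1$ norm, and $\one$ for the vector of ones. Inequalities between vectors are entrywise, and $H[v,v]=v^\top Hv$. The letters $K,C,c$ denote positive absolute constants that may change from line to line; $\asymp$ and $O(\cdot)$ hide only such constants. For real random variables,
\[
\rho(V,V')=\sup_t|\Prob(V\le t)-\Prob(V'\le t)|,\qquad Q(V,\epsilon)=\sup_t\Prob(t\le V\le t+\epsilon)
\]
are the Kolmogorov distance and L\'evy's concentration function. Finally $\ell=\ell_n=\log(nd)\ge1$.

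\section{Gaussian approximation}\label{sec:ga}

Let $X,X'$ be independent copies of $X_1$. Put $g(x)=\E h(x,X')-\E h$ and $f(x,x')=h(x,x')-g(x)-g(x')-\E h$. The Hoeffding decomposition reads
\[
T=\frac1{\sqrt n}\sum_ig(X_i)+W,\qquad W=\frac1{\sqrt n(n-1)}\sum_{i<i'}f(X_i,X_{i'}).
\]
Let $\Gamma=\Cov(g(X))$ and $Z\sim N(0,\Gamma)$. Write $\bar T_0=\max_jT_j$ and $\bar Z_0=\max_jZ_j$, and let $\underline\sigma^2$ and $\bar\sigma^2$ be the smallest and largest diagonal entries of $\Gamma$. We consider three moment conditions on $h=h(X,X')$, each with its own level $\tau_n$:
\begin{itemize}
\item[(M.1)] \textbf{Bounded kernel:} $\|h\|\le B$, and $\tau_n=B$.
\item[(M.2)] \textbf{Sub-exponential kernel:} $\E\exp(|h_j|/B)\le2$ for all $j$, and $\tau_n=B\log n$.
\item[(M.3)] \textbf{Polynomial moment:} $\E\|h\|^q\le B^q$ for some $q\ge2$, and $\tau_n=B(n/\ell_n)^{1/q}$.
\end{itemize}
In each case $B>0$ may depend on $n$, and we set
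\[
\epsilon_n=\tau_n\ell_n/\sqrt n .
\]

\begin{thm}[Gaussian approximation without non-degeneracy]\label{thm:main}
There is an absolute constant $K$ such that, under any one of (M.1)--(M.3),
\[
\rho(\bar T_0,\bar Z_0)\le K\,Q(\bar Z_0,\epsilon_n),\qquad
\rho(\|T\|,\|Z\|)\le K\,Q(\|Z\|,\epsilon_n).
\]
\end{thm}

The theorem has no condition on $\Gamma$ and none relating $n$ to $d$. Any anti-concentration bound for the Gaussian maximum now gives a rate.

\begin{cor}[Explicit rates]\label{cor:rates}
Under any one of (M.1)--(M.3):
\begin{itemize}
\item[(i)] $\rho(\bar T_0,\bar Z_0)$ and $\rho(\|T\|,\|Z\|)$ are at most $K\epsilon_n\sqrt{\log(2d)}/\underline\sigma$;
\item[(ii)] $\rho(\|T\|,\|Z\|)\le K\epsilon_n\log(2d)/\bar\sigma$;
\item[(iii)] $\rho(\bar T_0,\bar Z_0)\le K\epsilon_n/\sigma_0$ whenever $\Gamma-\sigma_0^2\one\one^\top$ is positive semidefinite.
\end{itemize}
\end{cor}

\begin{rmk}[Comparison with \cite{chen16}]
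Theorem 2.1 of \cite{chen16} assumes (M.2), $\underline\sigma\gtrsim1$ and $B^2\ell_n^7\lesssim n^{1-a}$. Theorem 2.2 there assumes (M.3) with $q=4$, $\underline\sigma\gtrsim1$ and $B^4\ell_n^7\lesssim n^{1-a}$. Both need further moment bounds and give the rate $n^{-a/8}$. Part (i) gives $n^{-a/2}$ and $n^{-a/4}$, respectively. By part (ii), these better rates hold for the sup-norm as soon as \emph{one} entry has variance bounded away from zero.
\end{rmk}

\begin{rmk}[Comparison with the bounds for sums]
Part (i) is what one expects from \cite{cckk26,HC}. Parts (ii) and (iii) go beyond them. Take a bounded linear kernel. At a level $t$, one may discard the entries with standard deviation much below $t/\sqrt{\ell_n}$ and apply \cite{HC}, with error of order $B\ell_n^2/(t\sqrt n)$. Balancing this against $\Prob(\|Z\|\le t)\le t/\bar\sigma$ yields only the square root of $B\ell_n^2/(\bar\sigma\sqrt n)$. A coupling of the maxima with mean error $\epsilon_n$ would lose a square root in the same way.

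Theorem \ref{thm:main} also gains when all variances equal one. If all correlations equal $1/2$, then $\E\|Z\|\asymp\sqrt{\log(2d)}$, and the bound of \cite{HC} needs $\log d=o(n^{1/3})$. Part (iii) needs only $\log d=o(n^{1/2})$. On the other hand, \cite{HC} has $\log(ed)$ where we have $\ell_n$, so it can be the smaller bound when $\log d=o(\log n)$.
\end{rmk}

Under (M.1) and (M.2), Theorem \ref{thm:main} is a case of a pointwise bound, which also allows unequal thresholds.

\begin{defn}\label{def:maj}
A function $\varpi:\R^d\to[e^{-\ell},\infty)$ is a \emph{$(K,\epsilon)$-majorant} for $Z$ if, for every $y\in\R^d$,
\begin{gather*}
\Prob(Z\le y+\epsilon\one)-\Prob(Z\le y)\le\varpi(y),\\
\varpi(\theta y+t\one)\le2\varpi(y)\quad\text{for }1\le\theta\le1+1/\ell,\ |t|\le K\epsilon .
\end{gather*}
\end{defn}

\begin{thm}[Pointwise bound]\label{thm:local}
There is an absolute constant $K$ such that, under (M.1) or (M.2), every $(K,\epsilon_n)$-majorant $\varpi$ for $Z$ satisfies
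\[
|\Prob(T\le y)-\Prob(Z\le y)|\le K\varpi(y)\qquad\text{for all }y\in\R^d .
\]
\end{thm}

A constant $\varpi$ and the kernel $(h,-h)$ give a bound over all rectangles.

\section{Optimality}\label{sec:opt}

The next theorem starts from an arbitrary kernel, so it is more precise than a worst-case lower bound. Stars denote quantities formed from a kernel $h^*$ and another iid sample of size $n$.

\begin{thm}[Lower bound at every Gaussian law]\label{thm:lower}
There are absolute constants $K,n_0$ with the following property. Let $h$ satisfy one of (M.1)--(M.3), with $n\ge n_0$ and $\ell_n\le\sqrt n$. Then some kernel $h^*$ with at most $(nd)^K$ entries satisfies the same condition with $KB$ in place of $B$, and
\[
Q(\bar Z_0^*,\epsilon_n)\le Q(\bar Z_0,\epsilon_n)\le K\rho(\bar T_0^*,\bar Z_0^*).
\]
Under (M.1) one can take $\|h^*\|\le2B$, with $g^*$ obtained by repeating the entries of $g$, so that $\bar Z_0^*$ and $\bar Z_0$ have the same law. The same statements hold for the sup-norm.
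\end{thm}

Thus $h^*$ attains the bound of Theorem \ref{thm:main} up to a constant, under each moment condition.

\begin{cor}[Exact rate for the sup-norm]\label{cor:minimax}
There are absolute constants $K,n_0$ such that, for $n\ge n_0$, $d\ge n^K$, $0\le a_1\le a_2\le B/4$ and $a_2>0$,
\[
\sup\rho(\|T\|,\|Z\|)\asymp\min\Big\{1,\ \frac{B\log^{3/2}d}{\sqrt n\,\max\{a_1,\,a_2/\sqrt{\log d}\}}\Big\}.
\]
The supremum is over all data distributions and all kernels with $d$ entries such that $\|h\|\le B$, $\underline\sigma\ge a_1$ and $\bar\sigma\ge a_2$.
\end{cor}

For fixed $B$ and $a_2$, uniform validity therefore holds exactly when $\log d=o(n^{1/4})$ if $a_1=0$, and exactly when $\log d=o(n^{1/3})$ if $a_1>0$ is fixed. We do not claim that the logarithms in Corollary \ref{cor:rates} are sharp when $\log d=o(\log n)$. Theorem \ref{thm:main} itself, however, becomes false if $\ell_n$ is replaced by $\log(2d)$.

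\begin{thm}[The term $\log n$ is needed]\label{thm:logn}
For all large $n$ there is a kernel with $d\asymp\log n$ entries and $\|h\|\le4$ such that
\[
\rho(\bar T_0,\bar Z_0)\ge c\,\frac{\log n}{\epsilon\sqrt n}\,Q(\bar Z_0,\epsilon)\qquad\text{for every }\epsilon>0.
\]
\end{thm}

\section{Statistical applications}\label{sec:app}

Let $X=(X^{(1)},\dots,X^{(p)})$. The following bounds concern the sup-norm of the whole matrix, diagonal included. They describe its sampling law; we do not treat the bootstrap estimation of that law.

\begin{cor}[Covariance and rank correlation matrices]
(i) In Example \ref{ex:cov}, suppose that $\E X=0$ and $\E\exp\{(X^{(m)})^2/\nu^2\}\le\sqrt2$ for all $m$. Put $v^2=\max_m\Var\{(X^{(m)})^2\}$. Then
\[
\rho(\|T\|,\|Z\|)\le\frac{K\nu^2\log(2p)\log(np)\log n}{v\sqrt n}.
\]
(ii) In Example \ref{ex:kendall}, suppose that some two coordinates of $X$ are independent with continuous laws. Then $\rho(\|T\|,\|Z\|)\le K\log(2p)\log(np)/\sqrt n$.
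\end{cor}

\begin{proof}
In (i), (M.2) holds with $B=\nu^2$ by \cite[Lemma A.2]{chen16}, and $\Var g_{mm}(X)=\Var\{(X^{(m)})^2\}/4$. In (ii), (M.1) holds with $B=2$. For the independent pair, $g_{mk}(X)$ is a product of two independent uniform variables on $[-1,1]$, so $\bar\sigma\ge1/3$. Apply Corollary \ref{cor:rates}(ii).
\end{proof}

\section{Proofs of the main results}

Section \ref{ssec:W} bounds the remainder $W$. Section \ref{ssec:sums}, the core of the paper, treats sums of bounded vectors. The results of Sections \ref{sec:ga} and \ref{sec:opt} are proved in Sections \ref{ssec:ga} and \ref{ssec:opt}.

\subsection{A moment bound for the canonical part}\label{ssec:W}

\begin{lem}\label{lem:W}
For $2\le q\le2\ell$, we have $(\E\|W\|^q)^{1/q}\le C\ell n^{-1/2}(\E\|h\|^q)^{1/q}$.
\end{lem}

\begin{proof}
By decoupling \cite[Theorem 3.1.1]{dlPG} and two conditional symmetrizations, the left side is at most $Cn^{-3/2}$ times the $L^q$ norm of $\|\sum_{i\ne i'}\chi_i\chi'_{i'}f(X_i,X'_{i'})\|$. Here $(X_i')$ is an independent sample and $\chi_i,\chi_i'$ are independent signs. Given the data, two applications of Khintchine's inequality bound the $L^{2\ell}$ norm of each entry by $2\ell(\sum_{i\ne i'}\|f(X_i,X'_{i'})\|^2)^{1/2}$. The maximum over entries costs a factor $d^{1/(2\ell)}\le e$. Conclude by Minkowski's inequality in $L^{q/2}$ and $\E\|f\|^q\le4^q\E\|h\|^q$.
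\end{proof}

\subsection{Sums of bounded vectors}\label{ssec:sums}

\begin{prop}\label{prop:sums}
There is an absolute constant $K_0$ with the following property. Let $\xi_1,\dots,\xi_n$ be independent centered vectors in $\R^d$ with $\|\xi_i\|\le\delta$. Let $S=\sum_i\xi_i$, $\Sigma=\Cov(S)$ and $Z\sim N(0,\Sigma)$. If $\varpi$ is a $(K_0,\delta\ell)$-majorant for $Z$, then $|\Prob(S\le y)-\Prob(Z\le y)|\le K_0\varpi(y)$ for all $y$.
\end{prop}

\noindent\textbf{Main idea.} We interpolate between $Z$ and $S$. After the entropy correction, the Hessian of the test function obeys a one-sided comparison in the direction $\one$ (Lemma \ref{lem:hess}). The Taylor error then has a favorable sign, provided that the two terms of the interpolation are evaluated at points $4\delta\one$ apart. The price of this shift is a derivative under dilation. Lemma \ref{lem:dil} bounds it by the probability of a boundary layer.

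\medskip
Rescale so that $\delta=1/200$, and take $Z$ independent of the $\xi_i$. For $r\in[0,1]$ write $s=1-r$ and $Y_r=\sqrt rS+\sqrt sZ$. Let $b=A\ell$, where the integer $A\ge2$ is chosen at the end. \emph{No constant $C$ below depends on $A$.} Define
\[
F(x)=\log\sum_je^{x_j},\qquad\pi_j=\partial_jF=e^{x_j-F},\qquad\lambda(t)=\frac1{1+e^{t/b}},\qquad\kappa=-\lambda',
\]
and put $u_0=\lambda\circ F$ and $\varphi_j=-\partial_ju_0=\kappa(F)\pi_j$. The probability density $\kappa$ is log-concave, and
\begin{equation}\label{eq:kappa}
\kappa(t)\le b^{-1}e^{-|t|/b},\qquad|(\log\kappa)'|\le1/b\le1/2 .
\end{equation}
The map $t\mapsto t-\log\kappa(t)$ is convex and increasing. Hence $\varphi_j$ is log-concave, with $|\nabla\log\varphi_j|_1\le3$. Let $\mathcal C$ be the class of smooth log-concave $\phi:\R^d\to(0,1]$ with $|\nabla\log\phi|_1\le5$. It contains every $\varphi_j$ and every $\varphi_j\pi_k$.

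Put $u_s(x)=\E u_0(x+\sqrt sZ)$, $w_j=-\partial_ju_s$ and $H=\nabla^2u_s$, so that $\partial_su_s=\tr(\Sigma H)/2$. Each $w_j$ is log-concave by Pr\'ekopa's theorem \cite{P}. Also $0<w_j\le1/2$ and $|\nabla\log w_j|_1\le3$.

We now introduce the correction of \cite[Section 4.2]{HC}. Fix $\varsigma\in\{-1,1\}$, and set $\alpha=\varsigma/12$ and $\gamma=e^{-2\ell}$. The map $z\mapsto\alpha\log(w(z)+\gamma)$, with the logarithm taken entrywise, is $1/4$-Lipschitz in the sup-norm. So the equation
\begin{equation}\label{eq:z}
x=z+\alpha\log(w(z)+\gamma)
\end{equation}
has a unique solution $z=z_s(x)$. It is smooth by the implicit function theorem, and $\|z-x\|\le\ell/6$. Define
\[
\tilde u_s(x)=u_s(z)-\alpha\sum_j\int_0^{w_j(z)}\frac{t}{t+\gamma}\,dt .
\]
By \eqref{eq:z}, its total differential is $(\partial_su_s)(z)\,ds-\ip{w(z)}{dx}$. With $D=\operatorname{diag}(w_j+\gamma)$, this gives
\begin{equation}\label{eq:deriv}
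\nabla\tilde u_s(x)=\nabla u_s(z),\qquad\partial_s\tilde u_s(x)=\tfrac12\tr(\Sigma H(z)),\qquad
\nabla^2\tilde u_s(x)=H(I-\alpha D^{-1}H)^{-1},
\end{equation}
where the last expression is evaluated at $z$.

\begin{lem}[One-sided Hessian comparison]\label{lem:hess}
Suppose $\varsigma(x'-x)\in[2\delta,6\delta]^d$, and let $z=z_s(x)$, $z'=z_s(x')$. Then $\varsigma(z'-z)\in[0,8\delta]^d$, and for all $v\in\R^d$,
\[
\varsigma\big(\nabla^2\tilde u_s(x')-H(z)\big)[v,v]\ge-d\gamma\|v\|^2 .
\]
\end{lem}

\begin{proof}
Let $\eta=z'-z$. By \eqref{eq:z}, $\|x'-x-\eta\|\le\|\eta\|/4$. Thus $\|\eta\|\le8\delta=1/25$ and $\|x'-x-\eta\|\le2\delta$, which proves the first claim.

For $a\in[0,1]$ evaluate $H$ and $D$ at $z+a\eta$. Put $E=a\alpha D^{-1}$, $J=(I-EH)^{-1}$ and $M=HJ$. Each row of $EH$ has $\ell^1$ norm at most $1/4$, so $\|Jv\|\le4\|v\|/3$. The matrix $M$ is symmetric, with $M(0)=H(z)$ and $M(1)=\nabla^2\tilde u_s(x')$. Since $I+ME=J^\top$, differentiation in $a$ gives
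\[
\dot M=J^\top\dot HJ+M\dot EM .
\]
Here $\dot H=-\sum_j\eta_j\nabla^2w_j$. Log-concavity of $w_j$ gives, for every vector $v'$,
\[
\nabla^2w_j[v',v']\le\frac{(Hv')_j^2}{w_j}\le\frac{(Hv')_j^2}{w_j+\gamma}+9\gamma\|v'\|^2 .
\]
Take $v'=Jv$ and use $0\le\varsigma\eta_j\le1/25$. We obtain
\[
\varsigma(J^\top\dot HJ)[v,v]\ge-\tfrac1{25}(MD^{-1}M)[v,v]-d\gamma\|v\|^2 .
\]
The diagonal matrix $\varsigma\dot E$ is at least $\frac1{12}(1-3\|\eta\|)D^{-1}\ge\frac1{25}D^{-1}$. Hence $\varsigma\dot M[v,v]\ge-d\gamma\|v\|^2$. Integrate over $a$.
\end{proof}

The next lemma is an infimum-convolution bound in the spirit of Maurey \cite{M}.

\begin{lem}\label{lem:anchor}
For $\phi\in\mathcal C$ and $y\in\R^d$ there is $\beta\in\R^d$ with $|\beta|_1\le5$ such that, with
\[
m=2\Sigma\beta-y,\qquad\mathcal I(\phi)=\log(1/\phi(m))+\beta^\top\Sigma\beta,
\]
we have $\E\phi(\theta Y_r-y)\le e^{-\mathcal I(\phi)}$ for all $\theta,r\in[0,1]$.
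\end{lem}

\begin{proof}
Let $v$ maximize $\log\phi(\Sigma^{1/2}v-y)-v^\top v/4$. Put $m=\Sigma^{1/2}v-y$ and $\beta=\nabla\log\phi(m)$. The first-order condition is $v=2\Sigma^{1/2}\beta$, so $m=2\Sigma\beta-y$. Log-concavity gives $\phi(\theta Y_r-y)\le\phi(m)\exp\ip{\beta}{\theta Y_r-2\Sigma\beta}$. Since $|\ip\beta{\xi_i}|\le1$ and $e^t\le1+t+t^2$ on $[-1,1]$, we have $\E\exp\ip\beta{\theta Y_r}\le\exp(\beta^\top\Sigma\beta)$.
\end{proof}

\begin{lem}[Dilation inequality]\label{lem:dil}
Let $0<s\le1$ and $y\in\R^d$. Let $\zeta\in\R^d$ and $\omega_1,\dots,\omega_d\in[0,1]$ be measurable functions of $S$, with $\|\zeta\|\le\ell$. Put
\[
\Lambda=\ell/\sqrt s,\qquad\Theta=[1-1/(2\Lambda),1],\qquad V_\theta=\theta Y_r-y+\zeta .
\]
Then
\[
-\sum_j\E\big[\omega_j\ip{Y_r}{\nabla\varphi_j(V_1)}\big]\le C\Lambda\Big\{\sup_{\theta\in\Theta}\E\kappa(F(V_\theta))+e^{-2\ell}\Big\}.
\]
\end{lem}

\begin{proof}
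Fix $j$. Write $Y=Y_r$, $V=V_\theta$ and $\nu=e^{-10\ell}$. For $\phi\in\mathcal C$ and $\theta\in\Theta$ put $G_\phi(\theta)=\E[\omega_j\phi(V)]$, so that $G_\phi'(\theta)=\E[\omega_j\ip Y{\nabla\phi(V)}]$. Note that $\E\|Y\|^2\le\tr\Sigma\le e^\ell$.

\emph{Step 1. No $G_\phi$ increases quickly.} Call $\phi$ \emph{active} if $\mathcal I(\phi)\le30\ell$. If $\phi$ is not active, Lemma \ref{lem:anchor} and $\|\zeta\|\le\ell$ give $\E\phi(V)\le e^{-25\ell}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:inactive}
|G_\phi'(\theta)|\le5\,\E[\|Y\|\phi(V)]\le5\nu .
\end{equation}
Now let $\phi$ be active, with $m,\beta$ as in Lemma \ref{lem:anchor}. Decompose $\theta Y=(V-m)+2\Sigma\beta-\zeta$. We have $|\ip\zeta{\nabla\phi}|\le5\ell\phi$. Since $\omega_j$ and $\zeta$ do not depend on $Z$, Gaussian integration by parts gives
\[
\E[\omega_j\ip{\Sigma\beta}{\nabla\phi(V)}]=(\theta\sqrt s)^{-1}\E[\omega_j\ip\beta Z\phi(V)].
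\]
The variance of $\ip\beta Z$ is at most $30\ell$. Splitting at $|\ip\beta Z|=30\ell$ bounds the right side by $C\Lambda(G_\phi+\nu)$ in absolute value. Therefore
\begin{equation}\label{eq:center}
\theta G_\phi'(\theta)=\E[\omega_j\ip{V-m}{\nabla\phi(V)}]+O\big(\Lambda(G_\phi(\theta)+\nu)\big).
\end{equation}
By log-concavity, $\ip{V-m}{\nabla\log\phi(V)}\le\log\phi(V)-\log\phi(m)\le30\ell$. So $G_\phi'\le C\Lambda(G_\phi+\nu)$ on $\Theta$, whether or not $\phi$ is active. Gronwall's inequality yields
\begin{equation}\label{eq:persist}
G_\phi(1)\le C(G_\phi(\theta)+\nu)\qquad\text{for all }\phi\in\mathcal C,\ \theta\in\Theta .
\end{equation}

\emph{Step 2. The rate of decrease of $G_{\varphi_j}$ is a positive combination of such functions.} Suppose that $\varphi_j$ is active, with point $m$, and write $G=G_{\varphi_j}$. Put $c_k=-\log\pi_k(m)\ge0$ and $\iota=(\log\kappa)'(F(V))$. We have
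\[
\partial_k\log\varphi_j(V)=\one\{k=j\}-(1-\iota)\pi_k(V),\qquad V_k-m_k=F(V)-F(m)+\log\pi_k(V)+c_k .
\]
It follows that
\[
-\ip{V-m}{\nabla\log\varphi_j(V)}=(1-\iota)\sum_kc_k\pi_k(V)+\mathcal R,
\]
where
\[
\mathcal R=(1-\iota)\sum_k\pi_k(V)\log\pi_k(V)-\iota\{F(V)-F(m)\}-\log\pi_j(V)-c_j .
\]
By \eqref{eq:kappa}, $|F|/b+\log(1/\pi_j)\le\log(1/\varphi_j)$ everywhere. Hence $|\mathcal R|\le C\ell+\log(1/\varphi_j(V))$. As $t\log(1/t)\le10\ell t+\nu$ for $t>0$, we get $\E[\omega_j\varphi_j(V)|\mathcal R|]\le C\ell(G+\nu)$.

Very large $c_k$ can be discarded. Indeed, $c_k\le2\|V-m\|+\log(1/\pi_k(V))$, so $c_k^2\pi_k(V)\le8\|V-m\|^2+2$. Also $\|\Sigma\beta\|\le n$, so $\E\|V-m\|^2\le Ce^{2\ell}$. Thus the indices with $c_k>e^{6\ell}$ contribute at most $Ce^{-3\ell}$ to $\sum_k\E[c_k\pi_k(V)]$. Put
\[
R(\theta)=\sum_{k:\,c_k\le e^{6\ell}}c_k\,G_{\varphi_j\pi_k}(\theta)\ge0 .
\]
Since $|\iota|\le1/2$, \eqref{eq:center} now gives
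\begin{equation}\label{eq:two}
\tfrac12R(\theta)-C\Lambda(G(\theta)+e^{-3\ell})\le-\theta G'(\theta)\le\tfrac32R(\theta)+C\Lambda(G(\theta)+e^{-3\ell}).
\end{equation}

\emph{Step 3. Averaging over $\Theta$.} Apply \eqref{eq:persist} to each $\varphi_j\pi_k$, and then use the left inequality in \eqref{eq:two} divided by $\theta$. For every $\theta\in\Theta$,
\[
R(1)\le C(R(\theta)+e^{-3\ell})\le C\{-G'(\theta)+C\Lambda(G(\theta)+e^{-3\ell})\}.
\]
Average over $\Theta$, whose length is $1/(2\Lambda)$ and whose left endpoint we call $\theta_0$. The right inequality in \eqref{eq:two} at $\theta=1$ then gives
\[
-G'(1)\le C\Lambda\Big\{G(1)+G(\theta_0)+2\Lambda\int_\Theta G(\theta)\,d\theta+e^{-3\ell}\Big\}.
\]
By \eqref{eq:inactive}, this also holds when $\varphi_j$ is not active. Sum over $j$ and use $\sum_j\omega_j\varphi_j\le\kappa(F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sums}]
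We will take $K_0\ge3200A$, so that $K_0\delta\ell\ge16b$. Iterating Definition \ref{def:maj} gives
\begin{equation}\label{eq:slow}
\varpi(y+t\one)\le2^{1+|t|/(16b)}\varpi(y)\qquad(t\in\R).
\end{equation}
Put $M_r(y)=\max_j(Y_{r,j}-y_j)$ and $\Delta_r(y)=\Prob(Y_r\le y)-\Prob(Z\le y)$. Define
\[
\varrho=\sup_{r,y}\frac{|\Delta_r(y)|}{\varpi(y)}\le e^\ell,\qquad\mathcal E(y)=\Big(1+\frac\varrho A\Big)\varpi(y).
\]
We must show that $\varrho$ is bounded by an absolute constant.

\emph{Step 1. Boundary layers.} An interval of length $b$ consists of $200A$ intervals of length $\delta\ell$. So for $i\in\mathbb Z$, \eqref{eq:slow} gives
\begin{equation}\label{eq:layer}
\Prob\big(ib<M_r(y)\le(i+1)b\big)\le C(A+\varrho)2^{|i|/16}\varpi(y),
\end{equation}
and the term $\varrho$ can be omitted when $r=0$. Summing over $i$ shows that $\E e^{-|M_r(y)|/(2b)}\le C(A+\varrho)\varpi(y)$. Let $1-1/(2\ell)\le\theta\le1$. Then $\varpi(y/\theta)\le2\varpi(y)$, and $F(\theta Y_r-y+\zeta)$ is within $2\ell$ of $\theta M_r(y/\theta)$ whenever $\|\zeta\|\le\ell$. By \eqref{eq:kappa},
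\begin{equation}\label{eq:boundary}
\ell\,\E\sup_{|t|\le2\ell}\kappa\big(\theta M_r(y/\theta)+t\big)\le C\mathcal E(y),\qquad
\ell\,\E\sup_{\|\zeta\|\le\ell}\kappa\big(F(\theta Y_r-y+\zeta)\big)\le C\mathcal E(y).
\end{equation}

\emph{Step 2. Two shifted interpolations.} Fix $y$ and $\varsigma$. For $i=0,1$ put
\[
x_i=\sqrt rS-y+4i\varsigma\delta\one,\qquad z_i=z_s(x_i),\qquad\zeta_i=z_i-x_0,\qquad\Psi_i(r)=\E\tilde u_s(x_i).
\]
Here $\zeta_i$ is a function of $S$ with $\|\zeta_i\|\le\ell$, and $z_i+\sqrt sZ=Y_r-y+\zeta_i$. Since $|\tilde u_s(x_i)-u_s(z_i)|\le\sum_jw_j(z_i)$, the mean value theorem and \eqref{eq:boundary} give
\begin{equation}\label{eq:close}
|\Psi_i(r)-\E\lambda(M_r(y))|\le C\mathcal E(y).
\end{equation}
The functions $\Psi_i$ are continuous on $[0,1]$. On $(0,1)$ we have $\Psi_i'=P_i-N_i$, where
\[
P_i=\frac1{2\sqrt r}\E\ip S{\nabla\tilde u_s(x_i)},\qquad N_i=\tfrac12\E\tr(\Sigma H(z_i)).
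\]
Let $\xi_k'$ be an independent copy of $\xi_k$. Centering and independence give
\begin{align*}
P_1&=\frac12\sum_{k=1}^n\int_0^1\E\,\nabla^2\tilde u_s\big(x_1-(1-a)\sqrt r\xi_k\big)[\xi_k,\xi_k]\,da,\\
N_0&=\frac12\sum_{k=1}^n\E\,H\big(z_s(x_0-\sqrt r\xi_k+\sqrt r\xi_k')\big)[\xi_k,\xi_k].
\end{align*}
The arguments of $\nabla^2\tilde u_s$ and of $z_s$ differ by $4\varsigma\delta\one+\sqrt r(a\xi_k-\xi_k')$. Lemma \ref{lem:hess} therefore applies, and
\begin{equation}\label{eq:sign}
\varsigma(P_1-N_0)\ge-nd\gamma=-e^{-\ell}.
\end{equation}

\emph{Step 3. The cost of the shift.} Put $\mathcal D_i=rP_i+sN_i$. Then $P_1=\mathcal D_1+s\Psi_1'$ and $N_0=\mathcal D_0-r\Psi_0'$. So $\Psi=s\Psi_1+r\Psi_0$ satisfies
\begin{equation}\label{eq:Psi}
\Psi'=(P_1-N_0)-(\mathcal D_1-\mathcal D_0)+(\Psi_0-\Psi_1).
\end{equation}
By \eqref{eq:deriv} and Gaussian integration by parts, $2\mathcal D_i=\E\ip{Y_r}{\nabla u_0(Y_r-y+\zeta_i)}$. Let $\zeta_a=(1-a)\zeta_0+a\zeta_1$ and $\omega_j=\varsigma(z_1-z_0)_j$. Lemma \ref{lem:hess} shows that $\omega_j\in[0,1]$. Hence, by Lemma \ref{lem:dil} and \eqref{eq:boundary},
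\[
2\varsigma(\mathcal D_1-\mathcal D_0)=-\int_0^1\sum_j\E\big[\omega_j\ip{Y_r}{\nabla\varphi_j(Y_r-y+\zeta_a)}\big]\,da\le\frac{C\mathcal E(y)}{\sqrt s}.
\]
Together with \eqref{eq:close}--\eqref{eq:Psi}, this gives $\varsigma\Psi'\ge-Cs^{-1/2}\mathcal E(y)$. Integrate from $0$ to $r$, use \eqref{eq:close} at both ends, and take both values of $\varsigma$. We obtain
\begin{equation}\label{eq:smooth}
\Big|\int\Delta_r(y+t\one)\kappa(t)\,dt\Big|=|\E\lambda(M_r(y))-\E\lambda(M_0(y))|\le C\mathcal E(y)\qquad\text{for all }r,y.
\end{equation}

\emph{Step 4. Removing the smoothing.} Suppose $\Delta_r(y)\ge0$, and apply \eqref{eq:smooth} at $y+8b\one$. For $|t|\le8b$, monotonicity and \eqref{eq:layer} with $r=0$ give
\[
\Delta_r(y+(8b+t)\one)\ge\Delta_r(y)-CA\varpi(y).
\]
These $t$ carry at least half of the mass of $\kappa$. By \eqref{eq:slow}, the other $t$ contribute at most
\[
\varrho\,\varpi(y)\int_{|t|>8b}2^{1+|t|/(8b)}\kappa(t)\,dt\le\tfrac14\varrho\,\varpi(y)
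\]
in absolute value. Thus $\frac12|\Delta_r(y)|\le\{C(A+\varrho/A)+\varrho/4\}\varpi(y)$. If $\Delta_r(y)<0$, the same bound follows from \eqref{eq:smooth} at $y-8b\one$. Taking the supremum gives $\varrho/4\le C(A+\varrho/A)$. Choose $A\ge8C$. Then $\varrho\le8CA$, and $K_0=\max\{3200A,8CA\}$ works.
\end{proof}

\subsection{Proof of results in Section \ref{sec:ga}}\label{ssec:ga}

We use three elementary facts about $Q$.
\begin{itemize}
\item[(Q.1)] $Q(V,a\epsilon)\le(1+a)Q(V,\epsilon)$ for $a\ge0$, and $|Q(V,\epsilon)-Q(V',\epsilon)|\le2\rho(V,V')$.
\item[(Q.2)] Suppose $|V-V'|\le R$, where $R$ is independent of $V'$ and $\E R\le C\epsilon$. Then $\rho(V,V')\le C'Q(V',\epsilon)$ and $Q(V',\epsilon)\le C'Q(V,\epsilon)$, with $C'$ depending only on $C$.
\item[(Q.3)] $Q(\bar Z_0,\epsilon_n)\ge c\min\{1,\ell/\sqrt n\}$.
\end{itemize}
For (Q.2), condition on $R$, and use (Q.1) and $\Prob(R\le2C\epsilon)\ge1/2$. For (Q.3), the Gaussian Poincar\'e inequality gives $\Var\bar Z_0\le\bar\sigma^2\le2B^2$, while $\epsilon_n\ge B\min\{1,\ell/\sqrt n\}$. Now use Chebyshev's inequality and (Q.1).

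\begin{proof}[Proof of Theorem \ref{thm:local}]
Clip each $h_j$ to $[-\tau_n,\tau_n]$. Call the result $h^\flat$, and put $h^\sharp=h-h^\flat$. Superscripts mark the quantities formed from these kernels. Under (M.1), $h^\sharp=0$. Under (M.2), $\E\exp(|h^\sharp_j|/B)\le1+2/n$, so $\E|h_j^\sharp|\le2B/n$ and $\E(h_j^\sharp)^2\le4B^2/n$. A U-statistic is an average of means of $\lfloor n/2\rfloor$ iid terms \cite{H}. By Jensen's inequality, $\E\exp(\lfloor n/2\rfloor|U^\sharp_j|/B)\le e$. A union bound gives $\|T^\sharp\|\le CB\ell/\sqrt n$ outside an event of probability $Ce^{-\ell}$.

Let $S=n^{-1/2}\sum_ig^\flat(X_i)$. Realize $Z=Z^\flat+Z^\sharp$, where $(Z^\flat,Z^\sharp)$ is Gaussian with the covariance of $(g^\flat(X),g^\sharp(X))$. Each $Z^\sharp_j$ has variance at most $4B^2/n$. By Lemma \ref{lem:W} for $h^\flat$ with $q=2\ell$, and a Gaussian union bound, there is an absolute $C_1$ such that
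\[
\Prob(\|T-S\|>C_1\epsilon_n)+\Prob(\|Z-Z^\flat\|>C_1\epsilon_n)\le Ce^{-\ell}.
\]
Take $K\ge2K_0+2C_1+2$. Then $C\varpi$ is a $(K_0,2\epsilon_n)$-majorant for $Z^\flat$, for a suitable absolute $C$. Proposition \ref{prop:sums} with $\delta=2\tau_n/\sqrt n$ gives
\begin{align*}
\Prob(T\le y)&\le\Prob(S\le y+C_1\epsilon_n\one)+Ce^{-\ell}\le\Prob(Z^\flat\le y+C_1\epsilon_n\one)+C\varpi(y)\\
&\le\Prob(Z\le y+2C_1\epsilon_n\one)+C\varpi(y)\le\Prob(Z\le y)+C\varpi(y).
\end{align*}
The lower bound is symmetric. Enlarge $K$ to cover the final constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound for the sup-norm follows from the bound for the maximum, applied to $(h,-h)$, and (Q.1). For the maximum, let $\varpi=\max\{Q(\bar Z_0,\epsilon_n),e^{-\ell}\}$ on the line $\R\one$ and $\varpi=1$ elsewhere. This is a $(K,\epsilon_n)$-majorant for every $K$. Under (M.1) or (M.2), Theorem \ref{thm:local} and (Q.3) finish the proof.

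Assume (M.3). By (Q.3) we may suppose that $\ell\le\sqrt n$. Lemma \ref{lem:W} with exponent $\min\{q,2\ell\}$ and Markov's inequality give $\Prob(\|W\|>C\epsilon_n)\le\ell/n+e^{-2\ell}$. By (Q.1) and (Q.3), it therefore suffices to treat $S=n^{-1/2}\sum_ig(X_i)$. We use conditional truncation, as in \cite{cckk26}.

Let $\mathcal B=\{\|g(X)\|>2\tau_n\}$. Since $\E\|g(X)\|^q\le(2B)^q$,
\[
\E[\|g(X)\|^k\one_{\mathcal B}]\le(2\tau_n)^k\ell/n\qquad(k=0,1,2).
\]
Put $p_*=\Prob(\mathcal B)$. Represent $g(X_i)=(1-\eta_i)\xi_i'+\eta_i\xi_i''$, where the three sequences are independent, $\eta_i$ is Bernoulli$(p_*)$, and $\xi_i',\xi_i''$ have the laws of $g(X)$ given $\mathcal B^c$ and $\mathcal B$. The mean $\mu=\E\xi_1'$ satisfies $\|\mu\|\le C\tau_n\ell/n$. Put $S'=\sqrt{(1-p_*)/n}\sum_i(\xi_i'-\mu)$. Then
\[
\|S-S'\|\le R:=4\epsilon_n+\sqrt n\|\mu\|+n^{-1/2}\sum_i\eta_i(\|\xi_i''\|+2\tau_n).
\]
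Here $R$ is independent of $S'$, and $\E R\le C\epsilon_n$. Moreover,
\[
\Gamma-\Cov(S')=(1-p_*)\mu\mu^\top+\E[g(X)g(X)^\top\one_{\mathcal B}]
\]
is positive semidefinite, with diagonal at most $C\tau_n^2\ell/n$. So $Z=Z'+Z''$ with independent Gaussian terms, $\Cov(Z')=\Cov(S')$ and $\E\|Z''\|\le C\epsilon_n$.

Write bars for maxima. Proposition \ref{prop:sums}, with $\delta=4\tau_n/\sqrt n$ and a majorant chosen as above, gives $\rho(\bar S',\bar Z')\le C\{Q(\bar Z',\epsilon_n)+e^{-\ell}\}$. By (Q.1) and (Q.2), the same bound holds for $\rho(\bar S,\bar S')$ and $\rho(\bar Z_0,\bar Z')$, and $Q(\bar Z',\epsilon_n)\le CQ(\bar Z_0,\epsilon_n)$. The triangle inequality and (Q.3) complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Nazarov's inequality \cite{cck17} states that a centered Gaussian $G\in\R^d$ with variances at least $\sigma^2$ satisfies
\[
\Prob(G\le y+\epsilon\one)-\Prob(G\le y)\le(\epsilon/\sigma)(\sqrt{2\log d}+2).
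\]
This gives (i). In (iii), $\bar Z_0$ is the sum of an $N(0,\sigma_0^2)$ variable and an independent one, so its density is at most $1/\sigma_0$.

For (ii) we show that $\|Z\|$ has density at most $C\log(2d)/\bar\sigma$; compare \cite{V}. First, for every centered Gaussian $G\in\R^d$, every $y\ge0$ and $\eta>0$,
\begin{equation}\label{eq:gdil}
\Prob(G\le(1+\eta)y)-\Prob(G\le y)\le C\eta\log(2d).
\end{equation}
Indeed, drop the null coordinates and standardize the others. Moving the thresholds with $y_j\le2\sqrt{\log(2d)}$ costs at most $C\eta\log(2d)$, by Nazarov's inequality. Moving the remaining ones costs at most $\eta\sum y_je^{-y_j^2/2}\le C\eta$.

Now suppose $\Var Z_1=\bar\sigma^2$, and let $p_1$ be the density of $Z_1$. Write $Z=Z_1\beta+Z'$, with $Z'$ independent of $Z_1$ and $\|\beta\|\le1$. Then
\[
\Prob(\|Z\|\le t)=t\int_{-1}^1p_1(tv)\,\Prob\big((Z',-Z')\le t(\one-v\beta,\one+v\beta)\big)\,dv .
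\]
The factor $p_1(tv)$ is nonincreasing in $t$ and at most $1/\bar\sigma$. By \eqref{eq:gdil}, the right side increases by at most $C(t'-t)\log(2d)/\bar\sigma$ from $t$ to $t'>t$.
\end{proof}

\subsection{Proof of results in Section \ref{sec:opt}}\label{ssec:opt}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We replace each entry by a cluster of nearby entries, a device also used in the lower bounds of \cite{cckk26}. Adjoin to $X_i$ independent signs $\chi_{i1},\dots,\chi_{iN}$ and an independent Bernoulli$(\ell/n)$ variable $\eta_i$. For large $n$, Stirling's formula gives $\Prob(\sum_i\chi_{i1}\ge5\sqrt{n\ell})\ge e^{-C\ell}$. So with $N=\lceil e^{(C+1)\ell}\rceil$, outside an event of probability $2e^{-\ell}$,
\begin{equation}\label{eq:good}
\max_k\Big|\sum_i\chi_{ik}\Big|\ge5\sqrt{n\ell},\qquad\sum_i\eta_i\le3\ell .
\end{equation}
The second bound is Chernoff's inequality. For $m=1,2$, define a kernel with the $2dN$ entries $h_j\pm a^{(m)}_k$, where primes refer to the second argument and
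\begin{align*}
&a_k^{(1)}=0,&&a_k^{(2)}=B\chi_k\chi_k'&&\text{under (M.1)},\\
&a_k^{(1)}=\tau_n(\eta\chi_k+\eta'\chi_k'),&&a_k^{(2)}=\tau_n\sqrt{\ell/n}\,(\chi_k+\chi_k')&&\text{under (M.2), (M.3)}.
\end{align*}
Both kernels satisfy the moment condition with $KB$. Indeed, $\tau_n\sqrt{\ell/n}\le2B$; under (M.2), $\E\exp(\tau_n\eta/(2B))\le2$; and under (M.3), $\E(\tau_n\eta)^q=B^q$.

The two projections have the same covariance. The common Gaussian maximum is $\bar Z_0^*=\bar Z_0+V_0$, where $V_0\ge0$ is independent of $\bar Z_0$ and $\E V_0\le C\epsilon_n$. Under (M.1), $V_0=0$. Independence and (Q.2) give
\[
cQ(\bar Z_0,\epsilon_n)\le Q(\bar Z_0^*,\epsilon_n)\le Q(\bar Z_0,\epsilon_n).
\]
The maximum of the $m$th statistic is $\bar T_0+V_m$, with $V_m$ independent of $\bar T_0$. On the event \eqref{eq:good}, $V_1\le3\epsilon_n$ and $V_2\ge5\epsilon_n$. Under (M.1) this uses the identity $2\sum_{i<i'}\chi_{ik}\chi_{i'k}=(\sum_i\chi_{ik})^2-n$.

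Put $\rho_m=\rho(\bar T_0+V_m,\bar Z_0^*)$. Comparing the two distribution functions at $t+3\epsilon_n$ gives
\[
\rho_1+\rho_2\ge\sup_t\Prob(t-2\epsilon_n<\bar T_0\le t)-4e^{-\ell}\ge Q(\bar T_0,\epsilon_n)-4e^{-\ell}.
\]
Also $Q(\bar T_0,\epsilon_n)\ge Q(\bar T_0+V_1,\epsilon_n)\ge Q(\bar Z_0^*,\epsilon_n)-2\rho_1$. Hence $3\rho_1+\rho_2\ge cQ(\bar Z_0,\epsilon_n)-4/n$. By (Q.3) the last term is absorbed for large $n$, and one of the two kernels serves as $h^*$. The sup-norms of the two statistics are $\|T\|+V_m$, so the same argument applies to them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
The upper bound is Corollary \ref{cor:rates}(i) and (ii). For the lower bound, let $K_1$ be the constant of Theorem \ref{thm:lower}, and suppose $d\ge n^{3K_1}$. Put
\[
d_0=\lfloor\min\{d^{1/(2K_1)},e^{\sqrt n/2}\}\rfloor,\qquad\sigma=\max\{a_1,a_2/\sqrt{\log d_0}\}.
\]
Let $X$ consist of $d_0$ independent signs. Take $h_1(x,x')=a_2(x_1+x_1')$ and $h_j(x,x')=\sigma(x_j+x_j')$ for $j\ge2$, so that $\|h\|\le B/2$.

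With probability at least $c$, the variable $\max_{j\ge2}|Z_j|$ lies in a fixed interval of length $C\sigma/\sqrt{\log d_0}$, located to the right of $c\sigma\sqrt{\log d_0}\ge ca_2$. Independently, $|Z_1|\le ca_2$ with probability bounded below. By (Q.1),
\[
Q(\|Z\|,\epsilon)\ge c\min\{1,\epsilon\sqrt{\log d_0}/\sigma\}.
\]
Apply Theorem \ref{thm:lower} with the bound $B/2$, and repeat entries of $h^*$ until there are $d$ of them. Since $\log d_0\asymp\min\{\log d,\sqrt n\}$, this gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logn}]
Let $m$ be odd with $2^m\asymp n^{1/4}$, and put $\sigma=m/\sqrt n$. Let $X=(\chi_0,\dots,\chi_m)$ consist of independent signs, and let $\psi=\operatorname{sign}(\chi_1+\dots+\chi_m)$. Take
\[
h_0=\sigma(\chi_0+\chi_0')+2\psi\psi',\qquad h_j=\chi_j+\chi_j'\quad(1\le j\le m).
\]
Let $S_j$ and $\Xi$ be the sample sums of $\chi_j$ and $\psi$, divided by $\sqrt n$. Then
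\[
\{\bar T_0\le0\}=\Big\{S_1,\dots,S_m\le0,\ \ S_0+\frac n{n-1}\cdot\frac{\Xi^2-1}m\le0\Big\},
\]
which is a convex set in $(S_0,\dots,S_m,\Xi)$. For $j\ge1$ we have $\Cov(\psi,\chi_j)=c_m/\sqrt m$, with $c_m\to\sqrt{2/\pi}$. So the covariance of this vector has eigenvalues bounded away from zero.

For iid isotropic centered vectors $\xi_i$ in $\R^k$, Bentkus \cite{B} bounds the normal approximation error over convex sets by $Ck^{1/4}\E(\xi_1^\top\xi_1)^{3/2}/\sqrt n$. We may therefore treat $(S_0,\dots,S_m,\Xi)$ as Gaussian, with error $O(m^{7/4}/\sqrt n)=o(2^{-m})$. In the Gaussian model, given $S_1,\dots,S_m\le0$, the law of large numbers gives $\Xi/\sqrt m\to-2/\pi$ in probability. With $\Phi$ the standard normal distribution function,
\[
\Prob(\bar T_0\le0)=2^{-m}\{\Phi(-4/\pi^2)+o(1)\},\qquad\Prob(\bar Z_0\le0)=2^{-m-1}.
\]
Hence $\rho(\bar T_0,\bar Z_0)\ge c2^{-m}$. On the other hand, $\Phi(t)\le e^{|t|}/2$ and $m\sigma\to0$. So the density of $\bar Z_0$ is at most
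\[
\sigma^{-1}\Phi'(t/\sigma)\Phi(t)^m+m\le C2^{-m}/\sigma .
\]
Thus $Q(\bar Z_0,\epsilon)\le C2^{-m}\epsilon\sqrt n/m$, and the claim follows because $m\asymp\log n$.
\end{proof}

\end{document}
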